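\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{Classification of the Cubic Nonlinear Schr\"odinger System\\ with Infinitely Many Components in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
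\maketitle

\begin{abstract}
We classify the solutions of
\[
u_i''+2\Big(\sum_{k=1}^\infty u_k^2\Big)u_i=-\mu_iu_i\ \ \mbox{in}\ \ \R,\qquad u_i\in H^1(\R),\quad \mu_i<0,\quad i=1,2,\cdots,
\]
assuming only that $\sum_ku_k^2$ is locally integrable. (i). For $\mu_1\le\mu_2\le\cdots<0$, all solutions are parametrized and given by closed formulas. If $\lim\mu_i<0$ is not attained, then besides the analogues of multi-solitons there is a second class, built from elliptic functions, which violates the mass identity known for finite systems. (ii). For an arbitrary sequence $(\mu_i)$, the solutions are classified by a linear moment problem, and the mass identity holds for all of them if and only if $\{\mu_i\}$ has no accumulation point in $(-\infty,0)$. (iii). Orthonormal solutions never exist, while normalized solutions do exist for certain ordered parameters, which we determine. The classification was previously known for finitely many components, by the works of Frank--Gontier--Lewin, Guo--Luo--Wei and Chen--Guo--Luo--Wei.
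\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{S}
u_i''+2\rho\,u_i=-\mu_iu_i\ \ \mbox{in}\ \ \R,\qquad \rho:=\sum_{k=1}^Nu_k^2,\qquad i=1,2,\cdots,N,
\end{equation}
where $\mu_i<0$ and the number $N$ of components may be infinite. By a \emph{solution} we mean a sequence $u=(u_i)$ of real functions in $H^1_{\rm loc}(\R)$ such that $\rho\in L^1_{\rm loc}(\R)$ and \eqref{S} holds in the sense of distributions. It is an \emph{$H^1$ solution} if each $u_i$ lies in $H^1(\R)$. No bound on the norms of the $u_i$ and no decay of $\rho$ are required. Complex solutions are covered by taking real and imaginary parts as components.

The system \eqref{S} says that the $u_i$ are eigenfunctions of the Schr\"odinger operator generated by their own density. It occurs in the theory of fermionic ground states and of Lieb--Thirring inequalities, see \cite{GLN,FGL}, where $N=\infty$ corresponds to density matrices of infinite rank.

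For $N=1$ the nonzero $H^1$ solutions are the translates of $\pm\eta/\cosh(\eta x)$, where $\eta=\sqrt{|\mu_1|}$. The case $N=2$ was solved by Frank, Gontier and Lewin \cite{FGL}. Guo, Luo and Wei \cite[Theorem 1.1]{GLW1} solved the case $N=3$ and conjectured a formula for all finite $N$. Their conjecture has since been proved, in a form equivalent to the following one.

\medskip
\noindent{\bf Theorem A} (\cite{GLW2,CGLW}) {\em Let $N<\infty$, $\mu_1<\cdots<\mu_N<0$ and $\eta_i=\sqrt{|\mu_i|}$. The $H^1$ solutions of \eqref{S} without zero components are exactly the solutions of the linear systems
\begin{equation}\label{KM}
u_i(x)+\sum_{j=1}^N\frac{a_ia_je^{(\eta_i+\eta_j)x}}{2\eta_j(\eta_i+\eta_j)}\,u_j(x)=a_ie^{\eta_ix},\qquad i=1,\cdots,N,
\end{equation}
where $a\in(\R\setminus\{0\})^N$. They satisfy the mass identity
\begin{equation}\label{mass0}
\int_\R u_j^2\,dx=2\eta_j\quad\mbox{for all } j.
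\end{equation}}

The classification in \cite{GLW2,CGLW} identifies a solution through the coefficients $a_i=\lim_{x\to-\infty}e^{-\eta_ix}u_i(x)$, whose existence comes from $\rho\in L^1(\R)$. For $N=\infty$ the density need not be integrable, and we shall see that it need not even tend to zero. Our aim is to remove the restriction $N<\infty$ without adding a summability hypothesis.

We first dispose of repeated parameters, as in \cite{GLW2}. If $u$ is an $H^1$ solution and $\mu_i=\mu_j$, then $u_i'u_j-u_iu_j'$ is constant and integrable, hence zero. The components with a common parameter are therefore of the form $\alpha_iU$, with $U\in H^1(\R)$ and $\sum\alpha_i^2=1$, and they can be replaced by the single component $U$. Zero components can be deleted. The remaining components have only countably many zeros in total. After a translation, every nonzero $H^1$ solution thus arises from one which is \emph{reduced}, meaning that
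\[
\mbox{the $\mu_j$ are pairwise distinct, and $u_j(0)\ne0$ for all $j$.}
\]

Write $\la_j=\eta_j^2=-\mu_j$ with $\eta_j>0$. On the real space $\ell^2$, with standard basis $(e_j)$, let $K=\diag(\eta_j)$, $A=K^2$ and $(a\otimes b)\xi=\ip b\xi a$. We set
\[
X:=\Big\{v:\ \sum_je^{s\eta_j}v_j^2<\infty\ \mbox{ for all } s>0\Big\},\qquad X_*:=\{v\in X:\ v_j\neq0\ \mbox{ for all } j\},
\]
so that $X=\ell^2$ when $(\mu_j)$ is bounded. To $v\in X_*$ we associate the self-adjoint operator
\[
T:=A-v\otimes v .
\]

We begin with ordered parameters, which is the setting of \cite{GLW1}. Let $N=\infty$, $\mu_1<\mu_2<\cdots<0$ and $\om:=\lim\la_j\ge0$. Then $T$ has an orthonormal basis of eigenvectors with simple eigenvalues. For $v\in X_*$ with $\sum_jv_j^2/\la_j\le1$, define
\begin{equation}\label{cstar}
c_*(v):=\begin{cases}0,&\mbox{if }\ \sum_jv_j^2/(\la_j-\om)<\infty,\\[1mm]
t_0(\om-t_0),&\mbox{if }\ \sum_jv_j^2/(\la_j-\om)=\infty,\end{cases}
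\end{equation}
where, in the second case, $t_0\in[0,\om)$ is determined by $\sum_jv_j^2/(\la_j-t_0)=1$. In that case the eigenvalues of $T$ are $t_0$ and one number $t_n\in(\la_{n+1},\la_n)$ for each $n\ge1$. These facts are checked in Section 4.

\begin{thm}\label{T1}
Let $N=\infty$ and $\mu_1<\mu_2<\cdots<0$. The reduced $H^1$ solutions of \eqref{S} are in one-to-one correspondence with the triples $(v,c,f)$ such that
\begin{equation}\label{triple}
v\in X_*,\qquad \sum_j\frac{v_j^2}{\la_j}\le1,\qquad 0\le c\le c_*(v),\qquad f(t)=\pm\sqrt{t+\frac c{t-\om}},
\end{equation}
where $t$ runs over the eigenvalues of $T$, the signs are uncorrelated, and the last fraction is omitted if $c=0$. With $B=f(T)$, the correspondence is $u(0)=v$, $u'(0)=Bv$, and
\begin{equation}\label{mass1}
\int_\R u_j^2\,dx=2\kappa_j,\qquad \kappa_j=\sqrt{\la_j+\frac c{\la_j-\om}} .
\end{equation}
Moreover, the solution is given as follows.
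\begin{itemize}
\item[(i).] If $c=0$, then
\begin{equation}\label{F0}
u(x)=\big[\cosh(xK)-BK^{-1}\sinh(xK)\big]^{-1}v .
\end{equation}
\item[(ii).] If $c>0$, let $d$ solve $d''+2d^3=\om d$ with $d(0)=\sqrt{\om-t_0}$ and $d'(0)=f(t_0)d(0)$, so that $d$ is a rescaled Jacobi function ${\rm dn}$ or a constant. Put
\[
\tau(x)=\om-d(x)^2,\qquad \hat v_j(x)=v_j\sqrt{\frac{\la_j-\tau(x)}{\la_j-t_0}},\qquad \theta_j(x)=\kappa_j\int_0^x\frac{\la_j-\om}{\la_j-\tau(s)}\,ds .
\]
Then $A-\hat v(x)\otimes\hat v(x)$ has the eigenvalues $\tau(x),t_1,t_2,\cdots$. Let $\hat B(x)$ be the self-adjoint operator with the same eigenvectors and the respective eigenvalues $d'(x)/d(x),f(t_1),f(t_2),\cdots$. With $\Theta=\diag(\theta_j)$ and $\cK=\diag(\kappa_j)$, we have
\begin{equation}\label{F1}
u(x)=\big[\cosh\Theta(x)-\hat B(x)\cK^{-1}\sinh\Theta(x)\big]^{-1}\hat v(x).
\end{equation}
\end{itemize}
The operators in brackets are bounded and boundedly invertible on $\ell^2$.
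\end{thm}

\begin{rem}\label{R1}
We always have $c\le\om^2/4$, so only (i) occurs if $\om=0$. If $\om>0$, then every $c\in(0,\om^2/4]$ occurs. Indeed, the weights $(\la_j-\om)^{-1}$ are unbounded, so some $v\in X_*$ falls into the second case of \eqref{cstar}. A suitable multiple of $v$ satisfies $\sum_jv_j^2/(\la_j-\om/2)=1$, and then $c_*=\om^2/4$. Hence \eqref{mass0} is false for $N=\infty$.

For $c>0$, the equation for $t_0$ gives $\om-t_0\le\|v\|^2$, and so $c\le\om\rho(0)$. Since $c$ is translation invariant by \eqref{mass1}, the solutions in (ii) satisfy $\rho\ge c/\om$ on all of $\R$, although each component decays.
\end{rem}

We now drop the ordering. The sequence $(\mu_j)$ may be unbounded, or dense in $(-\infty,0)$. For $v\in X_*$, let $\nu$ be the spectral measure of $T$ for the vector $v$.

\begin{defn}\label{D1}
Let $v\in X_*$, and let $f\in L^2(\nu)$ be real with $f(T)v\in X$. The pair $(v,f)$ is \emph{admissible} if
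\begin{equation}\label{adm}
\int\frac{f(t)^2}{(t-\la_j)^2}\,d\nu(t)<\infty\quad\mbox{and}\quad\int\frac{f(t)^2-t}{t-\la_j}\,d\nu(t)=0\qquad\mbox{for all } j.
\end{equation}
\end{defn}

For fixed $v$, this is a linear moment problem for $f^2$.

\begin{thm}\label{T2}
Let $N\le\infty$, and let $\mu_j<0$ be arbitrary distinct numbers.
\begin{itemize}
\item[(i).] For each reduced $H^1$ solution $u$ of \eqref{S}, there is a unique admissible pair $(v,f)$ with $u(0)=v$ and $u'(0)=f(T)v$. Moreover,
\begin{equation}\label{mass2}
M_j:=\int_\R u_j^2\,dx=2\kappa_j,\qquad\kappa_j:=\Big(\la_j+v_j^2\int\frac{f(t)^2-t}{(t-\la_j)^2}\,d\nu(t)\Big)^{1/2}.
\end{equation}
\item[(ii).] For each admissible pair, \eqref{S} has exactly one solution with these Cauchy data. All its components lie in $L^2(\R)$, and they lie in $H^1(\R)$ if $(\mu_j)$ is bounded.
\item[(iii).] For a reduced $H^1$ solution, the following are equivalent:
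\[
{\rm (a)}\ \ f(t)^2=t\ \ \nu\mbox{-a.e.};\qquad{\rm (b)}\ \ \eqref{mass0}\mbox{ holds};\qquad{\rm (c)}\ \ \sum_jM_j^2v_j^2<\infty .
\]
They imply \eqref{F0} with $B=f(T)$, in the sense that $u(x)$ is the only vector in $X$ which the operator in brackets maps to $v$.
\end{itemize}
\end{thm}

We say that a nonzero $H^1$ solution is \emph{of soliton type} if its reduction satisfies (a)--(c). For $N<\infty$, (c) is automatic and \eqref{F0} turns into \eqref{KM}, see Remark \ref{R3}. When $\{\mu_j\}$ has finitely many accumulation points, all solutions of \eqref{adm} are listed in Proposition \ref{P41}.

\begin{rem}
Theorem \ref{T2} gives a bijection for every bounded sequence $(\mu_j)$. For unbounded sequences it still describes every $H^1$ solution, but we do not decide which admissible pairs yield $u_j'\in L^2(\R)$. Closed formulas for solutions which are not of soliton type are obtained only in the ordered case.
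\end{rem}

The first application identifies the exact range of parameters in which the finite theory persists.

\begin{thm}\label{T3}
Let $N\le\infty$, and let $\mu_i<0$ be arbitrary. All nonzero $H^1$ solutions of \eqref{S} are of soliton type if and only if the set $\{\mu_i\}$ has no accumulation point in $(-\infty,0)$.
\end{thm}

The second application concerns \emph{normalized} solutions, that is, $H^1$ solutions with $\int_\R u_i^2dx=1$ for all $i$. For finite $N$ they were classified in \cite{FGL,GLW1,GLW2}.

\begin{thm}\label{T4}
Let $N=\infty$ and $\mu_1\le\mu_2\le\cdots<0$. Denote the distinct values of $-\mu_i$ by $\la_1>\la_2>\cdots$, their multiplicities by $n_1,n_2,\cdots$, and set $\om=-\lim\mu_i$. Then \eqref{S} has a normalized solution if and only if all $n_j$ are finite and there is $c$ with $0<c\le\om^2/4$ such that
\begin{equation}\label{norm}
\frac{n_j^2}4=\la_j+\frac c{\la_j-\om}\qquad\mbox{for all } j.
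\end{equation}
Up to translations, the normalized solutions are then $u_i=\pm n_j^{-1/2}U_j$ for $\mu_i=-\la_j$, where $U$ is any solution from Theorem \ref{T1} (ii) with this $c$. None of them is of soliton type.
\end{thm}

For example, \eqref{norm} holds with $\om=2$, $c=1$, $n_j=j+4$ and $\la_j=2+\frac1{16}\big(n_j-(n_j^2-16)^{1/2}\big)^2$. In contrast, the nonexistence of orthonormal solutions, conjectured in \cite{FGL,GLW1} and proved for finite $N$ in \cite{GLW2,CGLW}, extends without restriction.

\begin{cor}\label{C5}
Let $2\le N\le\infty$, and let $\mu_i<0$ be arbitrary.
\begin{itemize}
\item[(i).] Every nonzero $H^1$ solution of \eqref{S} with $\rho\in L^1(\R)$ is of soliton type.
\item[(ii).] No $H^1$ solution of \eqref{S} is orthonormal in $L^2(\R)$.
\end{itemize}
\end{cor}

We comment on related work and on the origin of our tools. Infinite-soliton potentials are well studied in inverse spectral theory. Marchenko \cite{Ma} described the locally uniform limits of reflectionless potentials by a measure, see also \cite{HMR}; the spectral measure of $B$ in \eqref{F0} plays the role of his measure. Gesztesy, Karwowski and Zhao \cite{GKZ} passed to the limit in the $N$-soliton determinants, and Hryniv, Melnyk and Mykytyuk \cite{HMM} characterized all integrable reflectionless potentials. The existence of infinite-soliton profiles is therefore not claimed as new. Those works start from reflectionless potentials, whereas we start from \eqref{S}, and must find out which potentials can occur.

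For finite $N$, \eqref{S} is the Garnier system \cite{Ga,CC}. Our main tool is the determinant $R(z)$ of its classical Lax matrix (up to sign), which generates the constants of motion used in \cite{FGL,GLW1,GLW2}. For finite $N$, decay of the components forces $R(z)=z$. For $N=\infty$, an argument from Weyl's theory shows that an $H^1$ component has mass $2R(\la_j+\ii0)^{1/2}$, but $R$ may stay singular at accumulation points of $\{\la_j\}$. This is the source of the second class of solutions. We convert the finiteness of $R(\la_j+\ii0)$ into \eqref{adm} by the standard formulas for rank one perturbations \cite{Si}. The proof of \eqref{F1} uses a product of Baker--Akhiezer functions, in the spirit of the theory of solitons on a finite-gap background \cite{Kr,GH}.

The plan of the paper is the following. Section 2 treats regularity, the Cauchy problem and the function $R$, and Subsection 2.1 relates $R$ to the masses. Theorem \ref{T2} is proved in Section 3. In Section 4 we solve \eqref{adm} for finitely many accumulation points and derive \eqref{F1}. The remaining results are deduced in Subsection 4.1.

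\section{Analysis of General Solutions}

The solutions in this section need not decay. We first show that local integrability of $\rho$ makes all the series below converge.

\begin{lem}\label{L21}
Every solution of \eqref{S} satisfies
\[
\sum_je^{s\eta_j}\max_{|x|\le L}\big(u_j^2+(u_j')^2\big)<\infty\qquad\mbox{for all } s,L>0 .
\]
\end{lem}

\noindent{\bf Proof.} This is an estimate of Agmon type. Let $L'=L+s+1$, $J=[-L',L']$ and $b=2\int_J\rho$. Write $y=u_j$ and $\eta=\eta_j$, and note that $y''\in L^1_{\rm loc}$. For a Lipschitz function $\chi$ supported in $J$, set $g=\chi y$ and test the equation with $\chi^2y$. Since $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$, we obtain
\[
\tfrac12\|g'\|_2^2+\big(\eta^2-\tfrac12b^2\big)\|g\|_2^2\le\int_J(\chi')^2y^2dx .
\]
If $\eta^2\ge b^2+1$, choose $\chi=e^{\eta(L'-|x|)_+/2}-1$. Then $(\chi')^2\le\frac12\eta^2(\chi^2+1)$, and so $\|g\|_\infty^2\le\|g\|_{H^1}^2\le\eta^2\int_Jy^2$. If $\eta^2<b^2+1$, choose $\chi=(L'-|x|)_+$, which gives $\|g\|_\infty^2\le C\int_Jy^2$. In both cases
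\[
\max_{|x|\le L}y^2\le C(1+\eta^2)e^{-(s+1)\eta}\int_Jy^2dx,
\]
with $C$ independent of $j$. The mean value theorem and the equation give $\max_{|x|\le L}|y'|\le C(1+\eta^2)\max_{|x|\le L}|y|$. Summing over $j$ proves the lemma. \qed

\medskip
In particular $\rho\in C^1$. By differentiating \eqref{S} repeatedly, all derivatives of the $u_j$ obey the same bounds. Thus $u$ is a smooth $X$-valued function, and we may differentiate series term by term.

\begin{lem}\label{L22}
For $v,w\in X$, the system \eqref{S} has exactly one solution with $u(0)=v$ and $u'(0)=w$. If $(\mu_j)$ is bounded, then $\rho\in L^\infty(\R)$.
\end{lem}

\noindent{\bf Proof.} By symmetry we consider $x\ge0$. For $r\in C([0,L])$ with $\|r\|_\infty\le b$, let $y_j[r]$ solve
\[
y(x)=v_j\cosh(\eta_jx)+w_j\frac{\sinh(\eta_jx)}{\eta_j}-2\int_0^x\frac{\sinh(\eta_j(x-s))}{\eta_j}\,r(s)y(s)\,ds .
\]
Put $\beta_j=e^{\eta_jL}(|v_j|+L|w_j|)$. Since $\sinh(\eta x)\le\eta xe^{\eta x}$, Gronwall's inequality yields
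\[
|y_j[r]|\le e^{2bL^2}\beta_j,\qquad|y_j[r]-y_j[\tilde r]|\le2L^2e^{4bL^2}\beta_j\|r-\tilde r\|_\infty .
\]
For $b=\|v\|^2+1$ and small $L$, the map $r\mapsto\sum_jy_j[r]^2$ is therefore a contraction of the ball $\|r\|_\infty\le b$. Together with Lemma \ref{L21}, this gives local existence and uniqueness. If $\rho$ is bounded on a finite interval $[0,L)$, the first estimate and the equation show that $u$ and $u'$ have limits in $X$ at $L$, and the solution can be continued.

It remains to bound $\rho$ on $[0,L)$. The energy $E=\|u'\|^2+\rho^2-\ip u{Au}$ is constant. Let $x_1<L$ and $b=\max_{[0,x_1]}\rho$. If $\la_j\ge b/2$, then $|u_j''|\le4\la_j|u_j|$, and hence $|u_j|\le e^{\eta_jL}\beta_j$ on $[0,x_1]$. At a maximum point of $\rho$ we get
\[
b^2\le E+\sum_j\la_ju_j^2\le E+\frac{b^2}2+\sum_j\la_je^{2\eta_jL}\beta_j^2,
\]
which bounds $b$ independently of $x_1$. The last assertion follows from $\rho^2\le E+\rho\sup_j\la_j$. \qed

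\medskip
For a solution $u$ and $z\in\C$ outside the closure of $\{\la_j\}$, define the following functions of $(z,x)$:
\begin{equation}\label{PQS}
P=1+\sum_j\frac{u_j^2}{z-\la_j},\qquad Q=\sum_j\frac{u_ju_j'}{z-\la_j},\qquad S=\rho-z+\sum_j\frac{(u_j')^2}{z-\la_j}.
\end{equation}
They are tied to the linear equation
\begin{equation}\label{lin}
y''=(z-2\rho)y .
\end{equation}

\begin{lem}\label{L23}
\begin{itemize}
\item[(i).] The function $R(z):=Q^2-PS$ does not depend on $x$.
\item[(ii).] If $y$ solves \eqref{lin}, then $P(y')^2-2Qyy'+Sy^2$ does not depend on $x$.
\item[(iii).] Suppose $k^2=R(z)$ and $P(z,0)\ne0$. Let $y_k$ solve \eqref{lin} with $y_k(0)=1$ and $y_k'(0)=(Q(z,0)+k)/P(z,0)$. Then $Py_k'=(Q+k)y_k$ in $\R$. If $P(z,\cdot)$ has no zero between $0$ and $x$, then
\begin{equation}\label{BA}
y_k(x)=\Big(\frac{P(z,x)}{P(z,0)}\Big)^{1/2}\exp\Big(k\int_0^x\frac{ds}{P(z,s)}\Big),
\end{equation}
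where the square root is continued from the value $1$ at $x=0$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} Writing $\la_j-2\rho=(z-2\rho)-(z-\la_j)$, we find
\[
P'=2Q,\qquad Q'=S+(z-2\rho)P,\qquad S'=2(z-2\rho)Q .
\]
Now (i) and (ii) follow by differentiation. The function $\zeta=Py_k'-(Q+k)y_k$ satisfies $\zeta'=(Q-k)y_k'-Sy_k$ and $\zeta''=(z-2\rho)\zeta$. Since $\zeta(0)=\zeta'(0)=0$, it vanishes. Integrating $Py_k'=(\frac12P'+k)y_k$ gives \eqref{BA}. \qed

\subsection{Masses of the components}

We next read off the mass of a component from $R$, without any information on $\rho$ at infinity.

\begin{prop}\label{P24}
Let $u$ be a reduced solution. Then for every $j$,
\begin{equation}\label{upper}
\int_\R u_j^2\,dx\le2\liminf_{\eps\downarrow0}|R(\la_j+\ii\eps)|^{1/2}.
\end{equation}
If $u_j\in H^1(\R)$, then also
\begin{equation}\label{lower}
\int_\R u_j^2\,dx\ge2\limsup_{\eps\downarrow0}|R(\la_j+\ii\eps)|^{1/2}.
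\end{equation}
\end{prop}

\noindent{\bf Proof.} Let $z=\la_j+\ii\eps$, $v=u(0)$ and $w=u'(0)$. For real $p,q$, the form $\Phi_x(p,q)=Pq^2-2Qpq+Sp^2$ satisfies
\[
-\im\Phi_x(p,q)=\eps p^2+\eps\sum_k\frac{(qu_k-pu_k')^2}{|z-\la_k|^2}.
\]
If this vanishes for some $(p,q)\ne0$, then $p=0$ and $u(x)=0$, so that $\Phi_x(p,q)=q^2\ne0$. Thus $\Phi_x$ never has a nonzero real null vector.

Since $v\neq 0$, the form $\im\Phi_0$ is negative definite. The polynomials $(1-s)\Phi_0(1,m)-\ii s(m^2+1)$, $0\le s\le1$, therefore have degree two in $m$ and no real root. By continuity, $\Phi_0(1,\cdot)$ has roots $m_\pm$ with $\im m_+<0<\im m_-$. Their difference $D=m_--m_+$ satisfies $|D|=2|R(z)|^{1/2}/|P(z,0)|$.

Let $y$ solve \eqref{lin} on each half-line, with $y(0)=1$ and $y'(0\pm)=m_\pm$. By Lemma \ref{L23} (ii), $\Phi_x(y,y')=0$ for $x\ne0$. Hence $\im(y'\bar y)$ has no zero, for at a zero $(y,y')$ would be a complex multiple of a nonzero real vector. So $\im(y'\bar y)$ is negative for $x>0$ and positive for $x<0$. Its derivative is $\eps|y|^2$, and consequently
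\begin{equation}\label{weyl}
\eps\int_\R|y|^2dx\le\im m_--\im m_+\le|D| .
\end{equation}
By dominated convergence, as $\eps\downarrow0$,
\begin{equation}\label{res}
\ii\eps P(z,0)\to v_j^2,\qquad\ii\eps Q(z,0)\to v_jw_j,\qquad\mbox{and so}\qquad\frac{v_j^2|D|}\eps=(2+o(1))|R(z)|^{1/2}.
\end{equation}

Along any sequence $\eps\downarrow0$ on which $R(z)$ is bounded, both roots $(Q\pm\sqrt R)/P$ tend to $w_j/v_j$. Then $y\to u_j/v_j$ locally uniformly, and \eqref{upper} follows from \eqref{weyl}, \eqref{res} and Fatou's lemma.

Now let $u_j\in H^1(\R)$ and $W=y'u_j-yu_j'$. Since $W'=\ii\eps yu_j\in L^1$ on each half-line, $W$ has limits at $\pm\infty$. They vanish, because $(yu_j)'=W+2yu_j'$, while $yu_j$ and $yu_j'$ are integrable. Hence $\ii\eps\int_\R yu_j=W(0-)-W(0+)=v_jD$. The Cauchy--Schwarz inequality and \eqref{weyl} give $v_j^2|D|^2\le\eps|D|\int_\R u_j^2$, and \eqref{lower} follows from \eqref{res}. \qed

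\section{Classification of General Solutions}

Throughout this section the $\la_j$ are distinct, $v\in X_*$, $w\in X$, and $u$ is the solution with Cauchy data $(v,w)$. From now on $P(z),Q(z),S(z)$ denote the values of \eqref{PQS} at $x=0$. We extend $\ip\cdot\cdot$ bilinearly to complex vectors.

For $z\notin\R$ and $G=(z-A)^{-1}$, we have $P(z)=1+\ip v{Gv}\ne0$ and
\begin{equation}\label{rank1}
(z-T)^{-1}=G-\frac{Gv\otimes Gv}{P(z)},\qquad(z-T)^{-1}v=\frac{Gv}{P(z)} .
\end{equation}
The vector $v$ is cyclic for $A$, and hence also for $T$. We identify $L^2(\nu)$ with $\ell^2$ by the unitary map $g\mapsto g(T)v$. Then $T$ is multiplication by $t$, the vector $v$ is the function $1$, and $w$ is a uniquely determined real function $f$. From $(\la_j-T)e_j=v_jv$ we see that
\begin{equation}\label{ej}
\nu(\{\la_j\})=0,\qquad e_j(t)=\frac{v_j}{\la_j-t},\qquad\int\frac{d\nu(t)}{\la_j-t}=\frac{\ip{e_j}v}{v_j}=1 .
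\end{equation}
As $v,e_j\in D(T)$, the functions $t$, $te_j$ and $te_j^2$ are $\nu$-integrable. We put
\[
h(t):=f(t)^2-t\in L^1(\nu),\qquad H(z):=\int\frac{h(t)}{t-z}\,d\nu(t).
\]

\begin{lem}\label{L31}
For $z\notin\R$,
\begin{equation}\label{key}
\frac1{P(z)}=1+\int\frac{d\nu(t)}{t-z},\qquad R(z)=z+P(z)H(z).
\end{equation}
The pair $(v,f)$ is admissible if and only if, for every $j$, $R(\la_j+\ii\eps)$ stays bounded as $\eps\downarrow0$. In this case $R(\la_j+\ii\eps)\to\kappa_j^2>0$, with $\kappa_j$ as in \eqref{mass2}.
\end{lem}

\noindent{\bf Proof.} By \eqref{rank1}, $\int(z-t)^{-1}d\nu=1-1/P$, and
\[
\int\frac{f^2\,d\nu}{z-t}=\ip w{Gw}-\frac{Q^2}P=z-\|v\|^2-\frac RP,\qquad\int\frac{t\,d\nu}{z-t}=z-\|v\|^2-\frac zP .
\]
Subtracting gives \eqref{key}. Let $z=\la_j+\ii\eps$. By \eqref{res}, $R(z)$ is bounded exactly when $H(z)=O(\eps)$. If this holds, then
\[
\frac{\im H(z)}\eps=\int\frac{f^2-t}{(t-\la_j)^2+\eps^2}\,d\nu
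\]
is bounded. Since $te_j^2\in L^1(\nu)$, monotone convergence gives the first condition in \eqref{adm}. It follows that $h/(t-\la_j)\in L^1(\nu)$, and $H(z)\to0$ gives the second one. Conversely, \eqref{adm} implies
\[
\frac{H(z)}{\ii\eps}=\int\frac{h\,d\nu}{(t-z)(t-\la_j)}\to\int\frac{h\,d\nu}{(t-\la_j)^2},
\]
so that $R(z)\to\la_j+\int he_j^2\,d\nu$. As $\int te_j^2\,d\nu=\la_j-v_j^2$, this limit equals $v_j^2+\int f^2e_j^2\,d\nu>0$. \qed

\begin{lem}\label{L32}
Let $(v,f)$ be admissible, $B=f(T)$ and $\cK=\diag(\kappa_j)$. Then $D(\cK)\subset D(B)$, and
\begin{equation}\label{iso}
\ip{B\xi}{B\zeta}+\ip v\xi\ip v\zeta=\ip{\cK\xi}{\cK\zeta}\qquad\mbox{for all } \xi,\zeta\in D(\cK).
\end{equation}
\end{lem}

\noindent{\bf Proof.} The first condition in \eqref{adm} says that $e_j\in D(B)$. For $i\ne j$, the product $e_i(t)e_j(t)$ is a linear combination of $e_i(t)$ and $e_j(t)$, so the second condition gives $\int he_ie_j\,d\nu=0$. Also $\int he_j^2\,d\nu=\kappa_j^2-\la_j$ and $\int te_ie_j\,d\nu=\la_j\delta_{ij}-v_iv_j$. This proves \eqref{iso} for finitely supported vectors. These form a core for $\cK$, and $B$ is closed. \qed

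\medskip
When $h=0$, the system reduces to an operator Riccati equation, which can be linearized.

\begin{prop}\label{P33}
Suppose $f^2=t$ $\nu$-a.e., and let $B=f(T)$. Then $Y(x):=\cosh(xK)-BK^{-1}\sinh(xK)$ is injective on $X$, and $Y(x)u(x)=v$ for all $x\in\R$. If $K$ is bounded, then $Y(x)$ is boundedly invertible.
\end{prop}

\noindent{\bf Proof.} We compute on the Fr\'echet space $\bigcap_nD(A^n)=\bigcap_nD(T^n)\supset X$, on which $A$, $T$ and $B$ act continuously. Define the symmetric operators
\[
\cB(x):=B-\int_0^xu(s)\otimes u(s)\,ds .
\]
They satisfy
\begin{equation}\label{comm}
A\cB-\cB A=u\otimes u'-u'\otimes u .
\end{equation}
Indeed, this holds at $x=0$ because $B$ commutes with $T$ and $Bv=w$, and both sides have the derivative $u\otimes Au-Au\otimes u$. Now
\[
\cB''u=-\rho u'-\tfrac12\rho'u,\qquad2\cB'u'=-\rho'u,\qquad\cB u''=(A-2\rho)\cB u-\tfrac12\rho'u+\rho u',
\]
while $u'''=(A-2\rho)u'-2\rho'u$. Thus $r=u'-\cB u$ solves $r''=(A-2\rho)r$. Moreover, $r(0)=0$ and $r'(0)=Tv-B^2v=0$. Each component of $r$ therefore vanishes, that is, $u'=\cB u$. It follows that $\cB^2+u\otimes u$ is constant, and hence
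\begin{equation}\label{ric}
\cB'=-u\otimes u=\cB^2-A .
\end{equation}

Fix $j$. By \eqref{comm}, $(A-\la_j)Be_j=w_jv-v_jw\in X$. Since $Be_j\in\ell^2$, this gives $Be_j\in X$. Thus
\[
y(x):=\cosh(xK)e_j-K^{-1}\sinh(xK)Be_j
\]
is a smooth $X$-valued solution of $y''=Ay$. By \eqref{ric}, the vector $\xi=y'+\cB y$ satisfies
\[
\xi(0)=0,\qquad\xi'=\cB\xi,\qquad\xi''=A\xi-2\ip u\xi u .
\]
Applying Duhamel's formula to each component, we find that $\vartheta=\ip u\xi$ solves
\[
\vartheta(x)=-2\int_0^x\big\langle u(x),K^{-1}\sinh((x-s)K)u(s)\big\rangle\,\vartheta(s)\,ds .
\]
The kernel is continuous by Lemma \ref{L21}, so $\vartheta=0$. Since $\ip uy'=\vartheta$, we get $\ip{u(x)}{y(x)}=v_j$. This is the $j$-th component of $Y(x)u(x)=v$.

Finally, $\|B\zeta\|\le\|K\zeta\|$ for $\zeta\in X$. If $Y(x)\zeta=0$, then $\|\cosh(xK)\zeta\|\le\|\sinh(xK)\zeta\|$, which forces $\zeta=0$. For bounded $K$ we have $\|BK^{-1}\tanh(xK)\|<1$, and $Y(x)$ is inverted by a Neumann series. \qed

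\subsection{Proof of Theorem \ref{T2}}

(i). By Lemma \ref{L21}, $u(0)\in X_*$ and $u'(0)\in X$, and these vectors determine $(v,f)$. By \eqref{lower}, $R(\la_j+\ii\eps)$ is bounded as $\eps\downarrow0$ for every $j$. Lemma \ref{L31} shows that the pair is admissible, and Proposition \ref{P24} gives \eqref{mass2}.

(ii). Existence and uniqueness follow from Lemma \ref{L22}. By Lemma \ref{L31} and \eqref{upper}, $u_j\in L^2(\R)$. If $(\mu_j)$ is bounded, then so is $\rho$. Hence $u_j''\in L^2(\R)$ and $u_j\in H^1(\R)$.

(iii). We have (a)$\Rightarrow$(b) by \eqref{mass2}, and (b)$\Rightarrow$(c) because $v\in X$. Assume (c), which means $v\in D(\cK)$. Taking $\xi=v$ and $\zeta=e_j$ in \eqref{iso} and using \eqref{adm}, we obtain
\[
\kappa_j^2v_j=\int f^2e_j\,d\nu+\|v\|^2v_j=\ip{Tv}{e_j}+\|v\|^2v_j=\la_jv_j .
\]
Thus $\cK=K$, and \eqref{iso} becomes $\|B\xi\|^2=\ip\xi{T\xi}$ for $\xi\in D(A)=D(T)$. Choosing for $\xi\in L^2(\nu)$ the indicator function of an arbitrary bounded Borel set gives (a). The last assertion is Proposition \ref{P33}. \qed

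\begin{rem}\label{R3}
Let $N<\infty$, so that $B^2=K^2-v\otimes v$. If $(K+B)\xi=0$, then $\|K\xi\|=\|B\xi\|$, whence $\ip v\xi=0$ and $(K+B)K\xi=(K^2-B^2)\xi=0$. The kernel of $K+B$ is thus $K$-invariant and orthogonal to $v$, so it is trivial. Put $Z=(K+B)^{-1}$ and $a=2KZv$. Then $KZ+ZK=I+Zv\otimes Zv$, that is,
\[
(2KZ-I)_{ij}=\frac{a_ia_j}{2\eta_j(\eta_i+\eta_j)} .
\]
Multiplying $Y(x)u=v$ by $2KZ$ gives $[e^{-xK}+(2KZ-I)e^{xK}]u=a$, which is \eqref{KM}.
\end{rem}

\section{The Case of Finitely Many Accumulation Points}

We keep the notation of Section 3. Let $\Omega\subset\R$ be the set of accumulation points of $\{\la_j\}$, and define
\[
\Omega_v:=\Big\{\om\in\Omega\setminus\{\la_1,\la_2,\cdots\}:\ \int\frac{d\nu(t)}{|\om-t|}<\infty,\ \ \int\frac{d\nu(t)}{\om-t}=1\Big\}.
\]

\begin{prop}\label{P41}
Suppose $\Omega$ is finite. Let $v\in X_*$, and let $f\in L^2(\nu)$ be real with $f(T)v\in X$. Then $(v,f)$ is admissible if and only if
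\begin{equation}\label{rat}
f(t)^2=t+\sum_{\om\in\Omega_v}\frac{c_\om}{t-\om}\quad\nu\mbox{-a.e.}
\end{equation}
for some real constants $c_\om$. In this case $R(z)=z+\sum_{\om\in\Omega_v} c_\om/(z-\om)$ and $\kappa_j^2=R(\la_j)$.
\end{prop}

\noindent{\bf Proof.} Let the pair be admissible, and set $r(z)=R(z)-z$. Expanding $Q^2-PS$ and using $z(P-1)-\|v\|^2=\sum_j\la_jv_j^2/(z-\la_j)$, we get
\begin{equation}\label{growth}
|r(z)|\le C\big(|\im z|^{-1}+|\im z|^{-2}\big).
\end{equation}
At an isolated $\la_j$ the function $r$ is meromorphic, and it has no pole there by Lemma \ref{L31}. So $r$ is holomorphic in $\C\setminus\Omega$.

Let $\sum_nb_n(z-\om)^n$ be its Laurent series on a circle $|z-\om|=\delta$ with real centre which avoids $\Omega$. On this circle $|(z-\om)^2-\delta^2|=2\delta|\im z|$. Cauchy's estimate for $((z-\om)^2-\delta^2)^2r(z)$ and \eqref{growth} give
\[
|b_{n-4}-2\delta^2b_{n-2}+\delta^4b_n|\le4C\delta^{2-n}(1+\delta).
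\]
Letting $\delta\to0$ shows that each $\om\in\Omega$ is at most a double pole. Letting $\delta\to\infty$ shows that $r$ vanishes at infinity. As $\eps\downarrow0$, the triple $\ii\eps(P,Q,S)(\om+\ii\eps)$ tends to $(v_j^2,v_jw_j,w_j^2)$ if $\om=\la_j$, and to zero if $\om$ is none of the $\la_j$. In both cases $\eps^2R(\om+\ii\eps)\to0$, so the poles are simple. Hence $r(z)=\sum_{\om\in\Omega}c_\om/(z-\om)$. The $c_\om$ are real since $r(\bar z)=\overline{r(z)}$, and $c_\om=0$ for $\om=\la_j$ by Lemma \ref{L31}.

By \eqref{key},
\begin{equation}\label{H1}
H(z)=r(z)\Big(1+\int\frac{d\nu}{t-z}\Big).
\end{equation}
Multiplying by $(z-\om)^2$ and letting $z\to\om$ vertically gives $c_\om\nu(\{\om\})=0$. Stieltjes inversion away from the poles of $r$ then gives $h=r$ $\nu$-a.e. Since $h\in L^1(\nu)$, we have $(t-\om)^{-1}\in L^1(\nu)$ whenever $c_\om\ne0$. By partial fractions,
\begin{equation}\label{H2}
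H(z)=\sum_{c_\om\neq0}\frac{c_\om}{z-\om}\Big(\int\frac{d\nu}{\om-t}+\int\frac{d\nu}{t-z}\Big).
\end{equation}
Comparison with \eqref{H1} shows that $\om\in\Omega_v$ whenever $c_\om\ne0$. This proves \eqref{rat}.

Conversely, let $\om\in\Omega_v$. By \eqref{ej} and $\om\ne\la_j$, the function $|t-\om|^{-1}(t-\la_j)^{-2}$ is $\nu$-integrable, and
\[
(\la_j-\om)\int\frac{d\nu}{(t-\om)(t-\la_j)}=\int\frac{d\nu}{\om-t}-\int\frac{d\nu}{\la_j-t}=0 .
\]
So \eqref{rat} implies \eqref{adm}. It also implies \eqref{H2}, which together with \eqref{key} gives the formula for $R$. \qed

\medskip
We now specialize to ordered parameters.

\begin{lem}\label{L42}
Suppose $N=\infty$ and $\la_j$ decreases strictly to $\om$. Then the admissible pairs are exactly those described by \eqref{triple}, and for them $R(z)=z+c/(z-\om)$.
\end{lem}

\noindent{\bf Proof.} The operator $T-\om$ is compact and has a cyclic vector. Thus $\nu$ is purely atomic, and its atoms are the eigenvalues of $T$, all simple. By \eqref{key}, the atoms other than $\om$ are the zeros of $P$. As $P$ is strictly decreasing on each real interval of its domain, it has one zero $t_n$ in each $(\la_{n+1},\la_n)$, none above $\la_1$, and at most one zero $t_0<\om$. By the Cauchy--Schwarz inequality, $T\ge0$ if and only if $\sum_jv_j^2/\la_j\le1$.

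Let $z\uparrow\om$ in the first formula of \eqref{key}, and use monotone convergence on $\{t\ge\om\}$. This shows that
\begin{equation}\label{reson}
\om\in\Omega_v\iff P(\om-)=-\infty\iff\sum_j\frac{v_j^2}{\la_j-\om}=\infty .
\end{equation}
In this case $\om$ is not an atom and $t_0$ exists.

We apply Proposition \ref{P41} with $c=c_\om$, recalling that $X=\ell^2$. The right side of \eqref{rat} is $\nu$-integrable, so the only constraint is that it be nonnegative at every atom. For $c=0$ this means $T\ge0$. For $c\ne0$ we need \eqref{reson}. Nonnegativity at the points $t_n\downarrow\om$ then means $c>0$, and at $t_0$ it means $c\le t_0(\om-t_0)$. These two inequalities imply $t_0>0$, and hence $T\ge0$. Altogether we obtain \eqref{triple}. \qed

\begin{prop}\label{P43}
In the setting of Lemma \ref{L42}, let $c>0$. Then the solution with Cauchy data $(v,f(T)v)$ is given by \eqref{F1}.
\end{prop}

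\noindent{\bf Proof.} Write $k_n=f(t_n)$, so that $k_n^2=R(t_n)$. Since $P(t_n)=0$, the vector $g=(A-t_n)^{-1}v$ satisfies $\ip gv=1$ and $Tg=t_ng$. Hence
\begin{equation}\label{Qn}
Q(t_n)=-\ip g{f(T)v}=-k_n,\qquad n\ge0 .
\end{equation}

{\em Step 1. The function $d$.} The constant $(d')^2+d^4-\om d^2$ equals $(\om-t_0)(k_0^2-t_0)=-c$. Therefore
\[
c/\om\le d^2<\om,\qquad(d'/d)^2=R(\tau).
\]
Regard $d$ as a solution of \eqref{S} with one component and parameter $-\om$. Its first two functions \eqref{PQS} are
\[
P^0(z,x)=\frac{z-\tau(x)}{z-\om},\qquad Q^0(z,x)=\frac{d(x)d'(x)}{z-\om},
\]
and its invariant is $z-((d')^2+d^4-\om d^2)/(z-\om)=R(z)$, the same as that of $u$. Let $y_k$ and $y_k^0$ be the functions of Lemma \ref{L23} (iii) for $u$ and $d$, respectively.

{\em Step 2. Two partial fraction expansions.} Fix $x$. Let $\varphi_1(z),\varphi_2(z)$ be the values at $x$ of the solutions of \eqref{lin} with Cauchy data $(1,0)$ and $(0,1)$ at $0$. Define $\psi_1,\psi_2$ in the same way, with $d^2$ in place of $\rho$. These four functions are entire and bounded by $Ce^{C|z|^{1/2}}$. Put
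\[
W=P\varphi_1+Q\varphi_2,\qquad p=\psi_1+\frac{(\om-t_0)k_0}{z-t_0}\psi_2,\qquad q=\frac{z-\om}{z-t_0}\psi_2,
\]
\[
F_1=Wp-R\varphi_2q,\qquad F_2=Wq-\varphi_2p .
\]
For $k^2=R(z)$ we have
\begin{equation}\label{fact}
F_1-kF_2=(W+k\varphi_2)(p-kq),
\end{equation}
and the two factors equal $P(z)y_k(x)$ and $y^0_{-k}(x)$ whenever the latter are defined. We claim that
\begin{equation}\label{pf}
F_1(z)=1+\sum_j\frac{v_ju_j(x)p(\la_j)}{z-\la_j},\qquad F_2(z)=\sum_j\frac{v_ju_j(x)q(\la_j)}{z-\la_j}.
\end{equation}

To see this, note that $p$, $q$ and $Rq$ are holomorphic near $[\om,\la_1]$, and that
\[
W=\varphi_1+\sum_j\frac{v_j(v_j\varphi_1+w_j\varphi_2)}{z-\la_j},\qquad u_j(x)=v_j\varphi_1(\la_j)+w_j\varphi_2(\la_j).
\]
In each formula of \eqref{pf}, the difference of the two sides is thus a holomorphic function plus a series of divided differences of fixed holomorphic functions, with the summable coefficients $v_j^2$ and $v_jw_j$. It is therefore holomorphic near $[\om,\la_1]$.

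The only other possible singularity is a simple pole at $t_0$. There $p$ and $q$ have the residues $k_0\gamma$ and $-\gamma$, where $\gamma=(\om-t_0)\psi_2(t_0)$. Since $W(t_0)=-k_0\varphi_2(t_0)$ by \eqref{Qn} and $R(t_0)=k_0^2$, the residues of $F_1$ and $F_2$ vanish. So both differences are entire functions of order at most $1/2$.

Let $z\to\infty$ along the imaginary axis, in either direction. Then $|k|\sim|z|^{1/2}$, while $P(z,s)$ and $P^0(z,s)$ equal $1+O(|z|^{-1})$ uniformly for $s$ between $0$ and $x$. By \eqref{BA} and \eqref{fact}, $F_1\pm kF_2\to1$. Thus both differences tend to zero on the imaginary axis. By the Phragm\'en--Lindel\"of principle they are bounded in the left and right half-planes, and Liouville's theorem proves \eqref{pf}.

{\em Step 3. A linear system for $u(x)$.} We show that
\begin{equation}\label{sys}
\sum_j\frac{v_j\big(p(\la_j)-kq(\la_j)\big)}{\la_j-t}\,u_j(x)=1
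\end{equation}
for $(t,k)=(t_n,k_n)$, $n\ge1$, and for $(t,k)=(\tau(x),d'(x)/d(x))$. By \eqref{pf}, this amounts to $F_1(t)-kF_2(t)=0$.

At $(t_n,k_n)$ the first factor in \eqref{fact} vanishes by \eqref{Qn}. For the last point, suppose first that $\tau(x)\ne t_0$ and $d'(x)\ne0$. We have $P^0(t,x)=0$ and $Q^0(t,x)=-k$, so Lemma \ref{L23} (iii) gives $2ky^0_{-k}(x)=0$. Hence the second factor vanishes. If $d$ is not constant, such $x$ are dense because $d$ is analytic. The left side of \eqref{sys} is continuous in $x$, so \eqref{sys} holds for all $x$. If $d$ is constant, then $k=k_0=0$, $t=t_0=\om/2$, $p=\psi_1$ and $R(z)=(z-t_0)^2/(z-\om)$. In this case $F_1(t_0)=0$ follows from the definition of $F_1$.

{\em Step 4. Inversion.} Applying \eqref{BA} to $d$ at $z=\la_j$ gives $p(\la_j)\pm\kappa_jq(\la_j)=(\hat v_j/v_j)e^{\pm\theta_j}$. So \eqref{sys} becomes
\begin{equation}\label{sys2}
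\sum_j\frac{\hat v_j}{\la_j-t}\Big(\cosh\theta_j-\frac k{\kappa_j}\sinh\theta_j\Big)u_j(x)=1 .
\end{equation}
Using $P(t_0)=0$ and partial fractions, we find
\[
1+\sum_j\frac{\hat v_j^2}{z-\la_j}=P(z)+(t_0-\tau)\sum_j\frac{v_j^2}{(\la_j-t_0)(z-\la_j)}=P(z)\,\frac{z-\tau}{z-t_0}.
\]
Hence $\hat v\in X_*$ satisfies \eqref{reson}, and the spectral measure $\hat\nu$ of $A-\hat v\otimes\hat v$ has exactly the atoms $\tau,t_1,t_2,\cdots$. Let $\hat f$ take the values $d'/d,k_1,k_2,\cdots$ at these atoms. Then $\hat f^2=R$, so $(\hat v,\hat f)$ is admissible with the same $\kappa_j$, by Proposition \ref{P41}. Lemma \ref{L32} yields $\|\hat B\cK^{-1}\|\le1$.

The operator $\Theta(x)$ is bounded, since $\kappa_j(\la_j-\om)$ is bounded and $\la_j-\tau\ge c/\om$. By \eqref{ej} for $\hat v$, the equations \eqref{sys2} are the values at the atoms of $\hat\nu$ of the identity
\[
\big(I-\hat B\cK^{-1}\tanh\Theta\big)(\cosh\Theta)\,u(x)=\hat v .
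\]
As $\|\tanh\Theta\|<1$, the operator on the left is boundedly invertible. This proves \eqref{F1}. \qed

\subsection{Proofs of main results}

\noindent{\bf Proof of Theorem \ref{T1}.} The sequence $(\mu_j)$ is bounded. By Theorem \ref{T2}, reduced $H^1$ solutions correspond bijectively to admissible pairs, and these are listed in Lemma \ref{L42}. Formula \eqref{mass1} follows from \eqref{mass2} and $\kappa_j^2=R(\la_j)$, and it shows that $c$ is determined by $u$. Parts (i) and (ii) are Propositions \ref{P33} and \ref{P43}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} Suppose $\{\mu_i\}$ has no accumulation point in $(-\infty,0)$. For the reduction of any nonzero $H^1$ solution we then have $\Omega\subset\{0\}$. If it is not of soliton type, Proposition \ref{P41} gives $0\in\Omega_v$ and $f^2=t+c/t$ with $c\ne0$. Since $\kappa_j^2=\la_j+c/\la_j>0$ and $\inf\la_j=0$, we have $c>0$. Then $f^2\ge0$ forces $\nu$ to be carried by $(0,\infty)$. This contradicts $\int(-t)^{-1}d\nu=1$.

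Conversely, let $-\om<0$ be an accumulation point. Select components whose parameters $\la_j$ converge strictly monotonically to $\om$, and set all other components equal to zero. If the $\la_j$ decrease, Theorem \ref{T1} and Remark \ref{R1} give a solution with $c>0$. If they increase, choose $v\in X_*$ with $\sum_jv_j^2/(\om-\la_j)=\infty$ and $\|v\|^2\le\la_1$. Then $0\le T\le\om$ and $P(\om+)=+\infty$. Letting $z\downarrow\om$ in \eqref{key} shows that $\om\in\Omega_v$. By Proposition \ref{P41}, the function $f(t)=\big(t+(\om-t)^{-1}\big)^{1/2}$ gives an admissible pair. By Theorem \ref{T2}, the corresponding solution is an $H^1$ solution which is not of soliton type. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T4}.} Let $u$ be normalized. Its components with $\mu_i=-\la_j$ are $\alpha_iU_j$, where $\sum\alpha_i^2=1$ and $U_j\in H^1(\R)$. Hence $n_j=\int_\R U_j^2<\infty$ and $\alpha_i^2=1/n_j$. In particular there are infinitely many $\la_j$, and Theorem \ref{T1} applies to a translate of $U$. Now \eqref{mass1} gives \eqref{norm} with $0\le c\le\om^2/4$. If $c=0$, then $n_j=2\sqrt{\la_j}$ would be a strictly decreasing infinite sequence of positive integers. So $c>0$.

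Conversely, assume \eqref{norm}. Remark \ref{R1} provides solutions $U$ with the given $c$, and each of them satisfies $\int_\R U_j^2=n_j$. The functions $\pm n_j^{-1/2}U_j$ then form a normalized solution. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C5}.} (i). The masses $M_j$ of the reduction are summable, so condition (c) of Theorem \ref{T2} holds.

(ii). Orthonormal functions are nonzero and pairwise non-proportional, so the $\mu_j$ must be distinct. After a translation the solution is reduced, with $M_j=1$ for all $j$. Thus (c) holds, and (b) gives $\mu_j=-1/4$ for all $j$. This is impossible for $N\ge2$. \qed

\end{document}
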